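# ON THE POWER ENVELOPE UNDER LOSS OF IDENTIFIABILITY IN SEMIPARAMETRIC MODELS

Claude

*Autonomous unpublished manuscript*

Song, Kosorok and Fine (2009) showed that exponential average tests maximize weighted average power in semiparametric models with a parameter that is not identified under the null. Their theorem requires a normal prior, a nuisance parameter moving in the least favorable direction, and a uniform expansion of the profile likelihood. We remove these restrictions. Outside a negligible set of null distributions, the same power envelope bounds every valid test, in logarithmic mean over the sample size, for all priors and all nuisance directions at once. The exceptional set cannot be removed, and the logarithmic mean cannot be replaced by the arithmetic mean. The envelope can be approached for every prior as soon as an efficient test exists at each fixed value of the unidentified parameter. It is attained exactly if these tests are efficient uniformly over the null model, but not in general. We also construct an asymptotically maximin test and determine exactly when the likelihood ratio test is maximin.

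*Key words and phrases.* Exponential average test, least favorable prior, logarithmic mean, maximin test, nonstandard testing problem, superefficiency.

## 1. Introduction

Let $X_1,\dots,X_n$ be i.i.d. with law $P_{\beta,\eta,\zeta}$, where $\beta\in\mathbb R^p$ and $\eta$ may be infinite dimensional. We study tests of

$$H_0:\beta=\beta_0\qquad\text{vs.}\qquad H_1:\beta\ne\beta_0$$

when the null law $P_\eta$ does not depend on $\zeta\in\Xi$. Each $\zeta$ then has its own efficient score $\tilde l_\zeta$ and efficient information $\tilde I_\zeta$, and a test must divide its power among them.

### 1.1. *Example: A threshold effect with current status data*

A subject with covariate $Z$ is examined once, and one records whether failure has occurred. The cumulative hazard is

$$\Lambda(t)\exp\{\gamma Z+(\beta_1+\beta_2Z)1\{Z>\zeta\}\}.$$

The threshold $\zeta$ disappears when $\beta=0$. The nuisance parameter $\eta=(\gamma,\Lambda)$ cannot be estimated at the parametric rate, and $\tilde I_\zeta$ degenerates as $\zeta$ approaches either end of the range of $Z$.

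### 1.2. *Description of main contribution*

The problem goes back to Davies (1977). In parametric models, Andrews and Ploberger (1994) found tests of greatest weighted average power, and Andrews and Ploberger (1995) proved that the likelihood ratio test is asymptotically admissible. For fixed $\zeta$, semiparametric power bounds are given by Choi, Hall and Schick (1996) and Lee (2024). Elliott, Müller and Watson (2015) and Ketz, McCloskey and Scherer (2025) treat optimality in nonstandard problems numerically.

The closest work is Theorem 2 of Song, Kosorok and Fine (2009), hereafter SKF. There $\zeta$ has a prior $J$, and $\beta=\beta_0+h/\sqrt n$ with $h\sim N(0,c\tilde I_\zeta^{-1})$. The nuisance parameter moves by exactly the least favorable amount, so the conclusion is optimality against one specially chosen mixture. The assumptions include a least favorable submodel, a no-bias condition, a Donsker condition and positive information, all uniform in $\zeta$. In their Section 3.2, SKF leave open the treatment of other priors and whether a maximin property holds.

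One would like to say that, whenever each fixed-$\zeta$ problem has an efficient test, there is an optimal test for every prior, every nuisance direction and every $\eta$. We show that this statement fails in two ways, and prove the forms of it that survive.

First, Theorem 1 extends the power bound to arbitrary priors on $\zeta$, $h$ and the nuisance direction. It assumes only differentiability in quadratic mean, and competing tests need only be valid pointwise. The bound holds in logarithmic mean over $n$, outside one negligible set of $\eta$. Proposition 1 shows that both qualifications are needed.

Second, Theorems 2 and 3 reduce attainability to the fixed-$\zeta$ problem. No uniformity in $\zeta$ is needed to come arbitrarily close to the bound. None is needed to attain it either, if the fixed-$\zeta$ tests are efficient uniformly in $\eta$. Proposition 2 shows that, with neither kind of uniformity, exact attainment can be impossible.

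Third, we answer the maximin question. Exponential average tests are maximin over nuisance directions (Corollary 1). A test with an estimated prior is maximin over $\zeta$ and $h$ as well. The likelihood ratio test has this property only if the normalized efficient scores fill a sphere, and otherwise it is optimal for no prior (Theorem 4).

Several ideas are borrowed. Theorem 1 descends from the almost everywhere theorems for estimators of Le Cam (1953) and Bahadur (1964); see van der Vaart (1997). Those arguments give subsequences in finite dimensions. To control the whole sequence we use a variance estimate of the kind found in almost sure central limit theory [Lacey and Philipp (1990)], and the null sets are of the type introduced by Aronszajn (1976). Theorem 2(i) is a testing analogue of a theorem of Klaassen (1987). Critical values come from subsampling [Politis and Romano (1994)]. The duality in Theorem 4(i) is classical [Krafft and Witting (1967)]. The mixtures in Proposition 2 are in the spirit of Ritov and Bickel (1990) and Shah and Peters (2020).

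### 1.3. *Organization of paper*

Section 2 sets out the tests and assumptions, and Section 3 states the theorems. Section 4 applies them to the tests of SKF and gives the two counterexamples. Section 5 records what remains open. All proofs are in Section 6.

## 2. The hypothesis tests and assumptions

### 2.1. *The null model and local alternatives*

The sample space is standard Borel. Fix $\alpha\in(0,1)$ and put $z=\Phi^{-1}(1-\alpha)$. A sequence of tests $\phi_n$, with values in $[0,1]$, has *level $\alpha$ at $\eta$* if $\limsup_nP_\eta^n\phi_n\le\alpha$. It has *level $\alpha$* if this holds at every $\eta$. For $f\in L_2^0(P_\eta)$, write $\mathbb G_nf=n^{-1/2}\sum_if(X_i)$.

Our standing assumption concerns only the null model.

**A.** The parameter set $H$ is a Borel subset of a separable Banach space, and $\eta\mapsto P_\eta$ is a Markov kernel. There is a linear space $\mathbb D$ of directions, spanned by countably many vectors, with the following property. For $\eta\in H$ and $g\in\mathbb D$, we have $\eta+tg\in H$ for small $|t|$, and $t\mapsto P_{\eta+tg}$ is differentiable in quadratic mean at $0$, with a score $A_\eta g$ that is linear in $g$.

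The nuisance tangent space $\mathcal T_\eta$ is the closure of $A_\eta\mathbb D$.

A Borel set is *$g$-null* if it meets every line parallel to $g$ in a set of Lebesgue measure zero. A set is *negligible* if it is a countable union of $g$-null sets with $g\in\mathbb D\setminus\{0\}$. By Fubini's theorem, a negligible set has probability zero under the law of any convergent series $\eta_0+\sum_j\xi_jg_j$ in which the $g_j$ span $\mathbb D$ and the $\xi_j$ are independent with Lebesgue densities. In particular, negligible sets in finite dimensions are Lebesgue null.

A *local alternative* at $\eta$ with score $f\in L_2^0(P_\eta)$ is a sequence of laws $Q_n$ such that

$$\int\Big[\sqrt n\,(dQ_n^{1/2}-dP_\eta^{1/2})-\tfrac12f\,dP_\eta^{1/2}\Big]^2\to0.\tag{1}$$

Its *effective score* is the projection of $f$ on $\mathcal T_\eta^\perp$. Every $f$ is the score of the *canonical* alternative $Q_n^f$, whose $P_\eta$-density is proportional to $(1+f/(2\sqrt n))^2$.

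Let $d_H(P,Q)$ be the $L_2$ distance between root densities. Every test satisfies $|P^n\phi-Q^n\phi|\le\sqrt n\,d_H(P,Q)$. Hence local alternatives with scores $f$ and $f'$ satisfy

$$\limsup_n|Q_n^n\phi_n-Q_n'^{\,n}\phi_n|\le\|f-f'\|/2.\tag{2}$$

A *weighted family* consists of a probability space $(\Theta,\mu)$ and local alternatives $Q_{n,\theta}$, with scores $\ell_\theta$ and effective scores $s_\theta$, all measurable in $\theta$. Condition (1) is required only for each $\theta$ separately. The average power is

$$\pi_n(\phi)=\int Q_{n,\theta}^n\phi_n\,d\mu(\theta).$$

In the model of Section 1 one may take $\theta=(\zeta,h,g)$, where $g$ is the nuisance direction, so that $s_\theta=h'\tilde l_\zeta$. The theorem of SKF concerns the case $\ell_\theta=s_\theta$.

### 2.2. *The power envelope*

Let $W$ be the centered Gaussian process on $L_2^0(P_\eta)$ with $EW(f)W(f')=\langle f,f'\rangle$. For a probability measure $\nu$ on this space, put

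$$e(f)=\exp\{W(f)-\|f\|^2/2\},\qquad L_\nu=\int e(f)\,d\nu(f).$$

The Neyman–Pearson lemma gives, with $\psi$ ranging over tests based on $W$,

$$V(\nu):=\max_{E\psi\le\alpha}E\psi L_\nu=1+\min_{0\le k\le1/\alpha}\{\alpha k-E\min(L_\nu,k)\}.\tag{3}$$

If $\nu\ne\delta_0$, then $L_\nu$ has no atoms (Lemma 1). The maximizer $\psi_\nu=1\{L_\nu>k\}$ is then almost surely unique, and the minimizers $k$ are its critical values.

We say that $\phi_n$ *converges to $\psi$ at $\eta$* if $Q_n^n\phi_n\to E\psi e(f)$ for every local alternative at $\eta$, where $f$ is its score. If $\psi$ depends only on the restriction of $W$ to $\mathcal T_\eta^\perp$, then by independence this limit depends only on the effective score.

### 2.3. *The tests*

To treat all $\eta$ together, fix a measurable space $\Theta$ and suppose that the effective scores are

$$s_{\theta,\eta}=r(\theta)\,u_{\theta,\eta}.$$

Here $u_{\theta,\eta}$ is a unit vector in $\mathcal T_\eta^\perp$, $r(\theta)>0$ is known, and both are measurable in $\theta$. Thus alternatives are measured in units of efficient information. A prior $\mu$ on $\Theta$ induces a law $\nu_\eta$ for $s_{\theta,\eta}$. The choice of SKF is

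$$\theta=(\zeta,b),\qquad s_{\theta,\eta}=b'\tilde I_\zeta^{-1/2}\tilde l_\zeta,\qquad r(\theta)=|b|,\qquad\mu=J\times N(0,cI_p).\tag{4}$$

Given statistics $S_n(\theta)$, define

$$\hat e_n(\theta)=\exp\{r(\theta)S_n(\theta)-r(\theta)^2/2\},\qquad T_n(\mu)=\int\hat e_n\,d\mu.$$

Let $n_0=\lfloor n^{1/4}\rfloor$. Let $\hat F_n$ be the empirical distribution function of the values of $T_{n_0}(\mu)$ on $n_0$ disjoint blocks of $n_0$ observations. The *block test for $\mu$* rejects when $\hat F_n(T_n(\mu))>1-\alpha$.

The *Monte Carlo test* $\phi_{n,m}$ draws $\theta_1,\dots,\theta_m$ from $\mu$, independently of the data, and applies the block test for their empirical measure. We identify it with its rejection probability given the data.

### 2.4. *The assumptions on the statistics*

Families of statistics or tests indexed by $\theta$ are always taken to be jointly measurable in $\theta$ and the data.

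**B.** For each $\theta$ and $\eta$, $S_n(\theta)-\mathbb G_nu_{\theta,\eta}\to0$ in $P_\eta^n$-probability.

**C.** For each $\eta$ and $\varepsilon>0$,
$$\lim_{K\to\infty}\limsup_nP_\eta^n\Big(\int(\hat e_n-K)_+\,d\mu>\varepsilon\Big)=0.$$

Under B, condition C holds when $\mu$ has finite support. It also holds when $\sup_\theta|S_n(\theta)|$ is bounded in probability, because $\hat e_n\le\exp(S_n^2/2)$.

## 3. Main results

### 3.1. *Optimality against all nuisance directions*

The logarithmic mean of a sequence $(a_n)$ is

$$\mathcal L_N(a_n)=\frac1{h_N}\sum_{n\le N}\frac{a_n}n,\qquad h_N=\sum_{n\le N}\frac1n.$$

**THEOREM 1.** *Assume A, and let $\phi_n$ be any sequence of tests. There is a negligible set $\mathcal N$ such that the following hold at every $\eta\in H\setminus\mathcal N$.*

(i) *If two local alternatives $Q_n$ and $Q_n'$ have the same effective score, then $\mathcal L_N(Q_n^n\phi_n-Q_n'^{\,n}\phi_n)\to0$.*

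(ii) *If $\phi_n$ has level $\alpha$ at $\eta$, then every weighted family satisfies*

$$\liminf_n\pi_n(\phi)\le\limsup_N\mathcal L_N\{\pi_n(\phi)\}\le V(\nu),$$

*where $\nu$ is the law of its effective score.*

The set $\mathcal N$ does not depend on the alternatives or the prior, which may therefore be chosen with knowledge of $\eta$. Part (i) says that every test is automatically regular in logarithmic mean. Power gained from a nuisance direction at some sample sizes must be lost at others.

**COROLLARY 1.** *Assume A. Let $\phi_n^*$ converge to $\psi_{\nu_\eta}$ at every $\eta$, and let $\phi_n$ have level $\alpha$. Let $\mathcal F_\eta$ be the class of weighted families with prior $\mu$ and effective scores $s_{\theta,\eta}$. Then $\pi_n(\phi^*)\to V(\nu_\eta)$ for every family in $\mathcal F_\eta$. Moreover:*

(i) *At every $\eta$, $\inf_{\mathcal F_\eta}\limsup_n\pi_n(\phi)\le V(\nu_\eta)$.*

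(ii) *Outside a negligible set of $\eta$, every family in $\mathcal F_\eta$ satisfies*
$$\limsup_N\mathcal L_N\{\pi_n(\phi)-\pi_n(\phi^*)\}\le0.$$

Part (i) is the maximin property over nuisance directions. Part (ii) is optimality against each direction separately. By (2), nothing changes if the alternatives are confined to a model in which every direction $g\in\mathbb D$ can be added to each alternative. The same remark applies in Section 3.3.

### 3.2. *Attaining the envelope*

Call tests $\phi_{n,\theta}$ *efficient for $\theta$* if they have level $\alpha$ and, at every $\eta$, their power against the canonical alternative with score $s_{\theta,\eta}$ tends to $\Phi(r(\theta)-z)$. This is the usual one-sided efficiency with $\zeta$ known. It is attainment of the envelope for the prior $\delta_\theta$.

**THEOREM 2.** (i) *Statistics satisfying B exist if and only if there is a family of tests $\phi_{n,\theta}$ that is efficient for each $\theta$.*

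(ii) *Assume B, and let $\mu$ be any prior. At every $\eta$, the size of $\phi_{n,m}$ tends to $\alpha$, and every family in $\mathcal F_\eta$ satisfies*

$$\lim_n\pi_n(\phi_{\cdot,m})\ge V(\nu_\eta)-\varepsilon_m.$$

*Here, with $\xi$ standard normal,*

$$\varepsilon_m=m^{-1/4}+2\int E\big(e^{r(\theta)\xi-r(\theta)^2/2}-m^{1/4}\big)_+\,d\mu(\theta),$$

*which is free of $\eta$ and tends to $0$ as $m\to\infty$.*

(iii) *Under B and C, the block test for $\mu$ converges to $\psi_{\nu_\eta}$ at every $\eta$.*

Condition C cannot simply be deleted from (iii), as Proposition 2 shows. It becomes unnecessary when efficiency is understood uniformly over the null model. Call $\phi_{n,\theta}$ *uniformly efficient for $\theta$* if

$$\limsup_n\sup_\eta P_\eta^n\phi_{n,\theta}\le\alpha,\qquad\liminf_n\inf_\eta\,(Q_n^{s_{\theta,\eta}})^n\phi_{n,\theta}\ge\Phi(r(\theta)-z).$$

**THEOREM 3.** *Suppose that, for each $\theta$, the variables $u_{\theta,\eta}^2$ under $P_\eta$ are uniformly integrable over $\eta\in H$. Suppose that there is a family of tests that is uniformly efficient for each $\theta$. Then for every prior $\mu$ there are $m_n\to\infty$ such that the tests $\phi_{n,m_n}$ have the following properties.*

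(i) *Uniformly in $\eta$, their size tends to $\alpha$, and their average power against the canonical alternatives with scores $s_{\theta,\eta}$ tends to $V(\nu_\eta)$.*

(ii) *They converge to $\psi_{\nu_\eta}$ at every $\eta$.*

Apart from measurability in $\theta$, the existence of uniformly efficient tests is also necessary: it is conclusion (i) for point masses. No continuity, compactness or entropy condition in $\zeta$ is involved.

### 3.3. *Maximin tests and the likelihood ratio test*

We now dispense with the prior. Let $\mathcal A$ be a compact metric space, and let $a\mapsto u_{a,\eta}$ be a continuous map from $\mathcal A$ to the unit vectors of $\mathcal T_\eta^\perp$. Assume that its range $U_\eta$ satisfies $U_\eta=-U_\eta$. In the setting of (4), $\mathcal A$ is the product of $\Xi$ and the unit sphere of $\mathbb R^p$.

Fix $r>0$. The *minimal power* of $\phi_n$ at $\eta$ is the infimum of $\liminf_nQ_n^n\phi_n$ over all local alternatives with effective score $\rho u$, where $\rho\ge r$ and $u\in U_\eta$. For a probability measure $J$ on $\mathcal A$, write $L_J$, $V(J)$ and $\psi_J$ for the objects belonging to the law of $ru_{a,\eta}$. Put

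$$v_\eta(r)=\min_JV(J).$$

To attain this value we use one more assumption.

**D.** Condition B holds on $\mathcal A$, and for all $\eta$ and $\varepsilon>0$, in outer probability,
$$\lim_{\delta\downarrow0}\limsup_nP_\eta^n\Big(\sup_{d(a,a')\le\delta}|S_n(a)-S_n(a')|>\varepsilon\Big)=0.$$

Take a sequence $(J_i,k_i)$, with each $J_i$ finitely supported, that is dense in the product of the probability measures on $\mathcal A$ and $[0,1/\alpha]$. Split the first $n_0^2$ observations into $n_0$ blocks, and let $T^{(j)}(J)$ be the value of $T_{n_0}(J)$ on block $j$. Let $(\hat J,\hat k)$ minimize

$$\Gamma_n(J,k)=\alpha k-\frac1{n_0}\sum_{j\le n_0}\min\{T^{(j)}(J),k\}$$

over the first $n$ pairs. The test $\hat\phi_n$ rejects when $T_{n-n_0^2}(\hat J)$, computed from the remaining observations, exceeds $\hat k$.

**THEOREM 4.** (i) *Tests of level $\alpha$ at $\eta$ have minimal power at most $v_\eta(r)$. All minimizers $J$ give the same test $\psi^*=\psi_J$, and $E\psi^*e(\rho u)\ge v_\eta(r)$ for all $\rho\ge r$ and $u\in U_\eta$. No other level $\alpha$ test based on $W$ has this property.*

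(ii) *Under D, $\hat\phi_n$ converges to $\psi^*$ at every $\eta$. It is therefore asymptotically maximin at every $\eta$.*

(iii) *Let $M$ be the supremum of $W$ over a countable dense symmetric subset of $U_\eta$. Suppose that $M<\infty$ a.s. and $P(M>k)=\alpha$. If $U_\eta$ is the unit sphere of a finite-dimensional subspace, then $1\{M>k\}=\psi^*$ for every $r$. Otherwise $1\{M>k\}$ differs from $\psi_\nu$ for every $\nu\ne\delta_0$, and tests converging to it have minimal power strictly below $v_\eta(r)$ for every $r$.*

The test $1\{M>k\}$ is the limit of the likelihood ratio, sup Wald and sup score tests. Part (iii) is compatible with the admissibility theorem of Andrews and Ploberger (1995), since an admissible test may be only a limit of Bayes tests.

## 4. Examples

### 4.1. *Exponential average tests, and the threshold model revisited*

Under their assumptions, SKF obtain the expansion

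$$\sqrt n\,(\hat\beta_n(\zeta)-\beta_0)=\tilde I_\zeta^{-1}\mathbb G_n\tilde l_\zeta+o_P(1)\tag{5}$$

uniformly in $\zeta$, with $\{\tilde l_\zeta\}$ Donsker and $\tilde I_\zeta$ uniformly positive definite (see the proofs of their Theorem 1 and Lemma 5). Suppose that this holds at each $\eta$, and let $\hat I_\zeta$ be uniformly consistent for $\tilde I_\zeta$. Put

$$Z_n(\zeta)=\sqrt n\,\hat I_\zeta^{1/2}(\hat\beta_n(\zeta)-\beta_0),\qquad S_n(\zeta,b)=b'Z_n(\zeta)/|b|.$$

Then B and C hold for every prior. So does D, if $\zeta\mapsto\tilde l_\zeta$ is continuous in $L_2$. For the prior (4), a Gaussian integral gives

$$T_n(\mu)=(1+c)^{-p/2}\int\exp\Big\{\frac c{2(1+c)}|Z_n(\zeta)|^2\Big\}\,dJ(\zeta),$$

which is their exponential Wald statistic. Thus Lemma 2(ii) below and Theorem 2(iii) recover their optimality theorem, and Corollary 1 extends it to all nuisance directions.

In Section 1.1, fix the joint law of $Z$ and the examination time, with $Z$ bounded and the examination time in $[\sigma,\tau]$. Let $H$ be the open subset of $\mathbb R\times C^1[\sigma,\tau]$ on which $\Lambda$ and $\Lambda'$ are positive. Let $\mathbb D$ be the product of $\mathbb R$ and the polynomials. The response is Bernoulli with success probability bounded away from $0$ and $1$, so A holds.

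Condition B needs (5) only at each fixed $\zeta$. Whenever that is available, Theorem 2(ii) applies to a prior on the whole open range of $Z$, without trimming. If $Z$ has a positive conditional density given the examination time, then efficient scores for distinct thresholds jump at distinct values of $Z$. They span an infinite-dimensional space, so the likelihood ratio test falls under the second case of Theorem 4(iii).

### 4.2. *The qualifications in Theorem 1 are necessary*

Let $X=(Y,Z)$ have independent $N(\beta,1)$ and $N(\eta,1)$ components, and test $\beta=0$. Give weight $1/2$ to each of the alternatives with means $(0,\eta)\pm(r,\gamma)/\sqrt n$. The effective scores are $\pm rY$. Their envelope $V$ is the power of the two-sided $z$-test, which is the exponential average test in this model.

**PROPOSITION 1.** *For each $r>0$ there are $\gamma>0$, $\Delta>0$ and tests of size exactly $\alpha$, for all $n$ and $\eta$, with the following properties.*

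(i) *At $\eta=0$, $\pi_n(\phi)\ge V+\Delta$ for all $n$.*

(ii) *At almost every $\eta$, $\limsup_NN^{-1}\sum_{n\le N}\pi_n(\phi)\ge V+\Delta$.*

### 4.3. *Efficient tests at each $\zeta$ do not give exact attainment*

Let $X=(K,C,Y,Z)$. Here $P(K=j)=2^{-j}$ for $j\ge1$, and $C$ is uniform on $[0,1]$ and independent of $K$. Under the null, given $(K,C)$, the variables $Y,Z\in\{-1,1\}$ are independent with common mean $\eta(K,C)$.

Let $H$ consist of the functions with $\sup|\eta|<1/2$ for which each $\eta(j,\cdot)$ is Lipschitz, regarded as a subset of $L_2$. Let $\mathbb D$ be spanned by the functions $1\{K=j\}C^i$. Then A holds, with $A_\eta g=g\,(Y+Z-2\eta)/(1-\eta^2)$. The function

$$R_\eta=\frac{(Y-\eta)(Z-\eta)}{1-\eta^2}$$

has conditional mean $0$ and conditional variance $1$, and it is conditionally orthogonal to these scores.

Let $\Xi=\{0\}\cup\{1/j:j\ge2\}$. Let $w_0$ and $w_{1/j}$ be the indicators of $\{K=1\}$ and $\{K\in\{1,j\}\}$, each scaled to have norm one. The alternatives have $P_\eta$-density $1+\beta w_\zeta R_\eta$. Thus $\Xi$ is compact and the efficient information is identically one. The efficient scores $w_\zeta R_\eta$ are uniformly bounded, Donsker and $L_2$-continuous in $\zeta$.

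**PROPOSITION 2.** *In this model there are statistics satisfying B. Nevertheless, for the prior (4) with any $J$ that charges every point $1/j$, no tests of level $\alpha$ have average power tending to $V(\nu_\eta)$ at every $\eta$.*

## 5. Discussion

Loss of identifiability changes the form of the optimal test. In the uniform setting of Theorem 3, it adds no obstacle to attaining the bound. In the pointwise setting an obstacle can remain, but it costs an arbitrarily small amount of power.

Some questions are left open. Condition C is sufficient for exact pointwise attainment with a given prior, but we do not claim that it is necessary. The maximin test uses equicontinuity in $\zeta$, which Theorems 2 and 3 avoid. Theorem 1 is informative only if $H$ is not itself negligible; this is so, for example, when $H$ is open or carries one of the series priors of Section 2.1. Finally, we have treated only i.i.d. observations, and have not studied finite-sample behavior.

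## 6. Proofs

We use the standard consequence of (1) that, under $P_\eta^n$,

$$\log(dQ_n^n/dP_\eta^n)=\mathbb G_nf-\|f\|^2/2+o_P(1)$$

[van der Vaart and Wellner (1996), Lemma 3.10.11]. By Le Cam's third lemma,

$$(\phi_n,\mathbb G_nf)\rightsquigarrow(\phi,W(f))\ \text{ under }P_\eta^n\quad\Longrightarrow\quad Q_n^n\phi_n\to E\phi e(f).\tag{6}$$

For a finite-dimensional subspace $F$ with orthogonal projection $P_F$, write $W(f)=\langle x,f\rangle+W^\perp(f)$. Here $x$ is standard normal on $F$ and independent of $W^\perp(f)=W(f-P_Ff)$.

**LEMMA 1.** *For almost every $W^\perp$, $L_\nu$ is a finite, convex, real analytic function of $x\in F$. If $\nu\ne\delta_0$, then $L_\nu$ has no atoms.*

PROOF. Using a jointly measurable version of $W$, we have

$$L_\nu=\int e^{\langle x,f\rangle}\exp\{W^\perp(f)-\|f\|^2/2\}\,d\nu(f).$$

This is a Laplace transform in $x$. Since $EL_\nu=1$, it is finite for almost every $x$. By convexity it is finite everywhere, and hence analytic.

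If $\nu\ne\delta_0$, take $F$ spanned by a vector $v$ with $\nu\{f:\langle f,v\rangle\ne0\}>0$. The transform is then strictly convex, so it takes each value at most twice. $\square$

**LEMMA 2.** *Fix $\eta$.*

(i) *Every sequence of tests has a subsequence that converges to some $\psi$.*

(ii) *Let $\phi_n$ have level $\alpha$ at $\eta$, and let $\lambda$ be the law of the score $\ell_\theta$ of a weighted family. Then $\limsup_n\pi_n(\phi)\le V(\lambda)$.*

(iii) *If also $\lambda\ne\delta_0$ and $\pi_n(\phi)\to V(\lambda)$, then $\phi_n$ converges to $\psi_\lambda$. If $\lambda=\delta_{ru}$ with $r>0$ and $\|u\|=1$, then moreover $P_\eta^n|\phi_n-1\{\mathbb G_nu>z\}|\to0$.*

PROOF. Let $(f_j)$ be an orthonormal basis. The sequence $(\phi_n,\mathbb G_nf_1,\mathbb G_nf_2,\dots)$ is tight, so a subsequence converges in law to some $(\phi,W(f_1),W(f_2),\dots)$. By $L_2$ approximation, $(\phi_n,\mathbb G_nf)\rightsquigarrow(\phi,W(f))$ along this subsequence for every $f$. Now (6) gives (i), with $\psi=E(\phi\mid W)$.

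In (ii), every such limit has $E\psi\le\alpha$. Dominated convergence gives $\pi_n(\phi)\to E\psi L_\lambda\le V(\lambda)$ along the subsequence.

In (iii), uniqueness forces every such limit to be $\psi_\lambda$. Since $\psi_\lambda$ takes only the values $0$ and $1$, we have $\phi=\psi_\lambda$ a.s. For $\lambda=\delta_{ru}$ this test is $1\{W(u)>z\}$, and the last claim follows from the joint convergence. $\square$

The next lemma is the main step toward Theorem 1.

**LEMMA 3.** *Let $p_n:\mathbb R\to[0,1]$ be Borel functions. Let $I$ be the set of $t$ for which there is a finite $C$ with*

$$|p_n(t+x)-p_n(t)|\le C\sqrt n\,|x|\quad\text{for all }n\text{ and }x.\tag{7}$$

*Then $\mathcal L_N\{p_n(t+n^{-1/2})-p_n(t)\}\to0$ for almost every $t\in I$.*

PROOF. Fix an integer $C$, and let $I_C$ be the set of $t\in[-C,C]$ that satisfy (7) with this constant. It suffices to treat each nonempty $I_C$. Define

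$$q_n(y)=\min\Big\{1,\ \inf_{t\in I_C}\big[p_n(t)+C\sqrt n\,|y-t|\big]\Big\}.$$

This function takes values in $[0,1]$, is $C\sqrt n$-Lipschitz, and equals $p_n$ on $I_C$. Therefore

$$|p_n(y)-q_n(y)|\le2C\sqrt n\,\operatorname{dist}(y,I_C).$$

Apply Lebesgue's density theorem to the closure of $I_C$. It shows that $\operatorname{dist}(t+x,I_C)=o(|x|)$ as $x\to0$, for almost every $t\in I_C$. At such $t$, $(p_n-q_n)(t+n^{-1/2})\to0$. So it is enough to prove that $\mathcal L_N(\Delta_n)\to0$ almost everywhere, where

$$\Delta_n(t)=\{q_n(t+n^{-1/2})-q_n(t)\}\,1\{|t|\le C\}.$$

The function $\Delta_m$ has total variation at most $2+4C^2\sqrt m\le C'\sqrt m$, where $C'=2+4C^2$. For $m\le n$, a change of variable gives

$$\Big|\int\Delta_m\Delta_n\,dt\Big|=\Big|\int q_n(t)\{\Delta_m(t-n^{-1/2})-\Delta_m(t)\}\,dt\Big|\le C'\sqrt{m/n}.$$

Consequently

$$\int\{\mathcal L_N(\Delta_n)\}^2\,dt\le\frac{2C'}{h_N^2}\sum_{n\le N}n^{-3/2}\sum_{m\le n}m^{-1/2}\le\frac{4C'}{h_N}.$$

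These bounds are summable along $N_j=\lceil e^{j^2}\rceil$, so the means tend to zero almost everywhere along $N_j$. Since $|\Delta_n|\le1$ and $h_{N_{j+1}}/h_{N_j}\to1$, they do so along the whole sequence. $\square$

**PROOF OF THEOREM 1.** Let $\mathcal K$ be the set of rational-valued simple functions on a countable algebra that generates the $\sigma$-field. For every $\eta$, the functions $\kappa-P_\eta\kappa$ with $\kappa\in\mathcal K$ are dense in $L_2^0(P_\eta)$. Let $\mathbb D_0$ be the rational span of a countable spanning set of $\mathbb D$. By linearity, $A_\eta\mathbb D_0$ is dense in $\mathcal T_\eta$.

Let $Q_{n,\kappa,\eta}$ have $P_\eta$-density proportional to $\exp(\kappa/\sqrt n)$. Put $p_n(\kappa,\eta)=Q_{n,\kappa,\eta}^n\phi_n$ for $\eta\in H$, and $p_n(\kappa,\eta)=0$ otherwise. This is a Borel function of $\eta$. Apply the inequality $\big\|x/\|x\|-y/\|y\|\big\|\le2\|x-y\|/\|x\|$ to the root densities multiplied by $\exp(\kappa/(2\sqrt n))$. It yields, for $\eta,\eta'\in H$,

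$$|p_n(\kappa,\eta')-p_n(\kappa,\eta)|\le2e^{\|\kappa\|_\infty}\sqrt n\,d_H(P_{\eta'},P_\eta).\tag{8}$$

For $\kappa\in\mathcal K$ and $g\in\mathbb D_0\setminus\{0\}$, let $\mathcal N(\kappa,g)$ be the Borel set of $\eta\in H$ at which

$$\mathcal L_N\{p_n(\kappa,\eta+g/\sqrt n)-p_n(\kappa,\eta)\}\not\to0.$$

Consider any line $\eta+\mathbb Rg$. By A and (8), the functions $t\mapsto p_n(\kappa,\eta+tg)$ satisfy (7) for small $|x|$ at every $t$ with $\eta+tg\in H$. They are bounded, so (7) holds for all $x$ after enlarging $C$. By Lemma 3, $\mathcal N(\kappa,g)$ is $g$-null. Let $\mathcal N$ be the union of these countably many sets.

Fix $\eta\in H\setminus\mathcal N$. Let $Q_n$ and $Q_n'$ have scores $f$ and $f'$ with $f'-f\in\mathcal T_\eta$. Given $\varepsilon>0$, choose $\kappa\in\mathcal K$ and $g\in\mathbb D_0$ with

$$\|\kappa-P_\eta\kappa-f\|<\varepsilon,\qquad\|A_\eta g-(f'-f)\|<\varepsilon.$$

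Expansion of the root densities shows that $Q_{n,\kappa,\eta}$ and $Q_{n,\kappa,\eta+g/\sqrt n}$ are local alternatives at $\eta$, with scores $\kappa-P_\eta\kappa$ and $\kappa-P_\eta\kappa+A_\eta g$. By (2) and the definition of $\mathcal N$,

$$\limsup_N|\mathcal L_N(Q_n^n\phi_n-Q_n'^{\,n}\phi_n)|\le\varepsilon/2+\varepsilon.$$

This proves (i).

For (ii), apply (i) to $Q_{n,\theta}$ and the canonical alternative $Q_n^{s_\theta}$, for each $\theta$. By dominated convergence, the logarithmic means of the two average powers differ by $o(1)$. By Lemma 2(ii), the average power against the canonical family has limit superior at most $V(\nu)$. Finally, the limit inferior of a bounded sequence is at most the limit superior of its logarithmic means. $\square$

**PROOF OF COROLLARY 1.** The test $\psi_{\nu_\eta}$ depends only on the restriction of $W$ to $\mathcal T_\eta^\perp$. Hence

$$\pi_n(\phi^*)\to\int E\psi_{\nu_\eta}e(s_{\theta,\eta})\,d\mu=V(\nu_\eta).$$

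Part (i) is Lemma 2(ii) for the canonical family. Part (ii) follows from Theorem 1(ii). $\square$

**PROOF OF THEOREM 2.** We drop $\eta$ from the notation.

*Part* (i). Under B, the tests $1\{S_n(\theta)>z\}$ are efficient by (6).

Conversely, let $\phi_{n,\theta}$ be efficient, and write $u=u_\theta$. Let $\epsilon_1,\dots,\epsilon_n$ be independent fair signs, and put $G=\{i:\epsilon_i=1\}$. Define the statistic

$$\bar\phi_n=E_\epsilon\,\phi_{|G|,\theta}(X_i:i\in G),$$

with $\phi_{0,\theta}=0$. Given the signs, the selected observations are i.i.d., and $|G|/n\to1/2$ in probability. By Lemma 2(iii),

$$\bar\phi_n=P_\epsilon\Big(|G|^{-1/2}\sum_{i\in G}u(X_i)>z\Big)+o_P(1).$$

The normalized sum equals

$$\Big(\frac n{4|G|}\Big)^{1/2}\Big\{\mathbb G_nu+n^{-1/2}\sum_i\epsilon_iu(X_i)\Big\}.$$

Now $n^{-1}\sum_iu(X_i)^2\to1$ and $\max_i|u(X_i)|/\sqrt n\to0$ in probability. By Lindeberg's theorem, the second term in braces is conditionally asymptotically standard normal. Therefore

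$$\bar\phi_n=\Phi(\mathbb G_nu-\sqrt2\,z)+o_P(1).$$

Put $S_n(\theta)=\sqrt2\,z+\Phi^{-1}(\bar\phi_n)$, with the value $0$ if $\bar\phi_n\in\{0,1\}$. This is jointly measurable, and it satisfies B because $\mathbb G_nu$ is tight.

*Part* (iii). Draw $\theta_1,\dots,\theta_m$ independently from $\mu$. For each $K$,

$$E\Big|\frac1m\sum_i\min\{\hat e_n(\theta_i),K\}-\int\min(\hat e_n,K)\,d\mu\Big|\le\frac K{\sqrt m}.\tag{9}$$

The same bound holds with $e(s_\theta)$ in place of $\hat e_n(\theta)$. By B, for fixed $m$ the finite average converges in law, jointly with $\mathbb G_nf$, to its Gaussian counterpart. Let $m\to\infty$ using (9), and then let $K\to\infty$ using C. This gives

$$(T_n(\mu),\mathbb G_nf)\rightsquigarrow(L_\nu,W(f)).$$

The distribution function $F_\nu$ of $L_\nu$ is continuous. The block values are i.i.d. and their law converges to $F_\nu$, so $\sup|\hat F_n-F_\nu|\to0$ in probability. The block test therefore converges in law, jointly with $\mathbb G_nf$, to $1\{F_\nu(L_\nu)>1-\alpha\}=\psi_\nu$. Apply (6).

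*Part* (ii). Condition on the draws, and let $\nu_m$ be the empirical measure of $s_{\theta_1},\dots,s_{\theta_m}$. By (iii), the test converges to $\psi_{\nu_m}$. Averaging over the draws, the size tends to $\alpha$ and the average power tends to $E\psi_{\nu_m}L_\nu$. Since $\psi_{\nu_m}$ is optimal for $\nu_m$,

$$E\psi_{\nu_m}L_\nu\ge E\psi_\nu L_{\nu_m}+E\psi_{\nu_m}(L_\nu-L_{\nu_m})=V(\nu)+E(\psi_{\nu_m}-\psi_\nu)(L_\nu-L_{\nu_m}).$$

The last term is at least $-E|L_\nu-L_{\nu_m}|$. Split $e(s_\theta)$ at $K=m^{1/4}$ and use the Gaussian version of (9) to get $E|L_\nu-L_{\nu_m}|\le\varepsilon_m$. Dominated convergence gives $\varepsilon_m\to0$. $\square$

**PROOF OF THEOREM 3.** Let $\eta_n$ be any sequence in $H$, and fix finitely many values of $\theta$. Pass to a subsequence along which the Gram matrix of the $u_{\theta,\eta_n}$ converges. Uniform integrability gives the following three facts under $P_{\eta_n}^n$.

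- The vector of the $\mathbb G_nu_{\theta,\eta_n}$ is asymptotically normal.
- We have $n^{-1}\sum_iu_{\theta,\eta_n}(X_i)^2\to1$ and $\max_i|u_{\theta,\eta_n}(X_i)|/\sqrt n\to0$ in probability.
- By Taylor expansion, the log likelihood ratio of the canonical alternative is $r(\theta)\mathbb G_nu_{\theta,\eta_n}-r(\theta)^2/2+o_P(1)$.

Apply the argument of Lemma 2(iii) to the pair $(\phi_{n,\theta},\mathbb G_nu_{\theta,\eta_n})$. Since $\eta_n$ is arbitrary, it shows that

$$\sup_\eta P_\eta^n|\phi_{n,\theta}-1\{\mathbb G_nu_{\theta,\eta}>z\}|\to0.$$

The proof of Theorem 2(i) uses only this and the facts above. The statistics constructed there thus satisfy B uniformly in $\eta$, for each $\theta$.

Now fix $\theta_0,\theta_1,\dots,\theta_m$, and consider the block test for the empirical measure of $\theta_1,\dots,\theta_m$. Along the subsequence, its statistic has the same atomless limit law on the full sample and on a block. Its size therefore tends to $\alpha$. By Le Cam's third lemma, its power against the canonical alternative for $\theta_0$ tends to the Gaussian value at the limiting Gram matrix. That value is continuous in the Gram matrix, again because there are no atoms. So along the full sequence, the power differs by $o(1)$ from $E\psi_{\nu_m}e(s_{\theta_0})$ computed at $\eta_n$.

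Integrate over $\theta_0,\dots,\theta_m$ by dominated convergence. Since $\eta_n$ was arbitrary, for each $m$ the size and the canonical average power of $\phi_{n,m}$ converge uniformly in $\eta$. The limits are $\alpha$ and a number in $[V(\nu_\eta)-\varepsilon_m,V(\nu_\eta)]$. Letting $m_n\to\infty$ slowly enough proves (i). Lemma 2(iii) then gives (ii). $\square$

**PROOF OF THEOREM 4.** We again drop $\eta$.

*Part* (i). The map $a\mapsto e(ru_a)$ is continuous into $L_1$, and hence so is $J\mapsto L_J$ for the weak topology. The function

$$\Gamma(J,k)=\alpha k-E\min(L_J,k)$$

is therefore continuous on a compact set, and $v(r)=1+\min\Gamma$ by (3). Let $(J,k)$ be a minimizer, so that $\psi_J=1\{L_J>k\}$. Lemma 2(ii) and Fatou's lemma, applied to the canonical alternatives with scores $ru_a$ and prior $J$, bound the minimal power by $v(r)$.

For each $a$, the function $t\mapsto E(L_{(1-t)J+t\delta_a}-k)_+$ on $[0,1]$ is smallest at $0$. Since $P(L_J=k)=0$, its right derivative there is $E\psi_J\{e(ru_a)-L_J\}$. Hence $E\psi_Je(ru_a)\ge v(r)$ for all $a$.

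Conversely, any level $\alpha$ test with power at least $v(r)$ on $rU$ has $J$-average power at least $V(J)$. It therefore equals $\psi_J$. This proves both uniqueness statements.

It remains to treat $\rho>r$. Every probability measure on $rU$ is the image of one on $\mathcal A$. The function $V$ is convex and invariant under reflection, so some minimizing measure $\lambda$ on $rU$ is symmetric. Write $\psi^*=1\{L_\lambda>k\}$.

Take an orthonormal basis with $f_1=u$. The conditional expectation $L^{(d)}$ of $L_\lambda$ given $W(f_1),\dots,W(f_d)$ is an even convex function on $\mathbb R^d$. By Anderson (1955), the normal probability of a symmetric convex set does not increase as the mean moves out along a ray. Thus $E1\{L^{(d)}>k\}e(\rho u)$ is nondecreasing in $\rho\ge0$. Since $L^{(d)}\to L_\lambda$ a.s. and $P(L_\lambda=k)=0$, the same is true of $E\psi^*e(\rho u)$.

*Part* (ii). We first show that, for finitely supported $J_n\rightsquigarrow J$,

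$$(T_n(J_n),\mathbb G_nf)\rightsquigarrow(L_J,W(f)).\tag{10}$$

Partition $\mathcal A$ into finitely many $J$-continuity sets of diameter at most $\delta$, and move the mass of each to one of its points. This changes $\log T_n(J_n)$ by at most $r$ times the oscillation in D. It changes $L_J$ by an amount that tends to zero in $L_1$ as $\delta\to0$. For the discretized measures, (10) follows from B. Letting $\delta\to0$ proves (10).

By (10) and compactness, $\max_{i\le n}|E\Gamma_n(J_i,k_i)-\Gamma(J_i,k_i)|\to0$. Hoeffding's inequality gives

$$P^n\Big(\max_{i\le n}|\Gamma_n-E\Gamma_n|(J_i,k_i)>\varepsilon\Big)\le2n\exp(-2n_0\alpha^2\varepsilon^2)\to0.$$

Hence $\Gamma(\hat J,\hat k)\to\min\Gamma$ in probability.

Consider any deterministic sequence of candidate pairs along which $\Gamma$ tends to its minimum. Each of its subsequences has a further subsequence converging to a minimizer. By (10) and part (i), the corresponding tests converge in law to $\psi^*$, jointly with the value of $\mathbb Gf$ on the remaining observations.

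The pair $(\hat J,\hat k)$ is independent of those observations. Also, omitting $n_0^2=o(n)$ observations changes $\mathbb G_nf$ by $o_P(1)$. Conditioning on $(\hat J,\hat k)$ therefore gives $(\hat\phi_n,\mathbb G_nf)\rightsquigarrow(\psi^*,W(f))$. Apply (6).

*Part* (iii). Suppose that $U$ is the unit sphere of a finite-dimensional subspace. Then $1\{M>k\}$ is the chi-square test, which is the Neyman–Pearson test for the uniform prior on $rU$. Its power on $rU$ is constant, and hence at least $v(r)$. So it equals $\psi^*$.

Conversely, suppose that $1\{M>k\}=1\{L_\nu>k'\}$ a.s. for some $\nu\ne\delta_0$. Let $\mathcal H$ be the closed span of $U$, and let $v\in\mathcal H$ be a unit vector. We show that $v\in U$.

Let $F\subset\mathcal H$ be a finite-dimensional subspace containing $v$. Let $U_0$ be the countable set defining $M$, and write

$$M(x)=\sup_{u\in U_0}\{\langle x,u\rangle+W^\perp(u)\},\qquad x\in F.$$

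By Fubini's theorem and Lemma 1, we may fix $W^\perp$ so that:

- $W^\perp$ is bounded on $U_0$;
- $L_\nu(x)$ is finite, convex and analytic;
- the sets $\{M(x)\le k\}$ and $\{L_\nu(x)\le k'\}$ have positive Lebesgue measure and differ by a null set.

Both sets are closed and convex, so they are the same set $\Omega$. This set is compact, because $\sup_{u\in U_0}\langle x,u\rangle$ is a norm on $F$. Hence $L_\nu$ is not constant. By analyticity it is not constant on the interior of $\Omega$, so $\inf L_\nu<k'$. By convexity its gradient does not vanish on $\partial\Omega$. Thus the normal cone of $\Omega$ at each boundary point is a single ray.

Let $x_0$ maximize $\langle x,v\rangle$ over $\Omega$. The normal ray at $x_0$ is generated by $v$, and $M(x_0)=k$. Choose $u_i\in U_0$ approaching the supremum that defines $M(x_0)$. By compactness we may assume $u_i\to u\in U$. Then

$$M(x)\ge k+\langle x-x_0,u\rangle\quad\text{for all }x\in F.$$

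So $P_Fu$ lies in the normal cone at $x_0$, that is, $P_Fu=tv$ for some $t\ge0$.

Apply this to subspaces $F_j$ that increase to a dense subspace of $\mathcal H$. We obtain $u^{(j)}\in U$ with $P_{F_j}u^{(j)}=t_jv$ and $t_j\ge0$. Along a subsequence $u^{(j)}\to u^*\in U$, and then $t_jv\to u^*$. Since $u^*$ and $v$ are unit vectors, $v=u^*\in U$.

Thus $U$ is the whole unit sphere of $\mathcal H$, and its compactness forces $\dim\mathcal H<\infty$. If $U$ is not such a sphere, then in particular $1\{M>k\}\ne\psi^*$. The strict inequality for the minimal power follows from the uniqueness in part (i). $\square$

**PROOF OF PROPOSITION 1.** The two-sided power $V$ is smaller than $V_1=\Phi(r-z)$. Choose $\gamma$ and an integer $R\ge2$ so large that

$$\Delta:=(1-R^{-2})\{1-2\Phi(-\gamma/2)\}V_1-V>0.$$

For $R^{2j}\le n<R^{2j+2}$, let $\sigma_n$ be the sign of $\sin(\pi R^j\bar Z_n/(2\gamma))$. Reject when $\sigma_n\sqrt n\,\bar Y_n>z$. Since $\bar Y_n$ and $\bar Z_n$ are independent, the size is exactly $\alpha$.

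Call $j$ *good* if $\eta$ is within $\gamma R^{-j-1}/2$ of a multiple of the period $4\gamma R^{-j}$. Let $j$ be good, and let $n$ be in the corresponding range, so that $\gamma R^{-j-1}<\gamma/\sqrt n\le\gamma R^{-j}$. Then $\sigma_n$ equals the sign of the alternative whenever $\bar Z_n$ is within $\gamma/(2\sqrt n)$ of its mean. Hence

$$\pi_n(\phi)\ge\{1-2\Phi(-\gamma/2)\}V_1.$$

At $\eta=0$ every $j$ is good, which proves (i).

In general, $j$ is good exactly when $R^j\eta/(4\gamma)$ is within $1/(8R)$ of an integer. By Borel's normal number theorem this happens infinitely often for almost every $\eta$. The $j$th range contains a fraction at least $1-R^{-2}$ of the positive integers below $R^{2j+2}$. This proves (ii). $\square$

**PROOF OF PROPOSITION 2.** Fix a stratum $\{K=j\}$. From one half of the sample, estimate $\eta(j,\cdot)$ by a regression histogram with $\lceil n^{1/3}\rceil$ bins, truncated to $[-1/2,1/2]$. Since $\eta(j,\cdot)$ is Lipschitz, the squared $L_2$ error of this estimator $\hat\eta$ is $O_P(n^{-2/3})$.

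On the other half, $R_{\hat\eta}$ has conditional mean $(\eta-\hat\eta)^2/(1-\hat\eta^2)$, and $|R_{\hat\eta}-R_\eta|$ is at most a constant times $|\hat\eta-\eta|$. Exchanging the halves and adding, we get

$$n^{-1/2}\sum_i1\{K_i=j\}R_{\hat\eta}(X_i)=\mathbb G_n(1\{K=j\}R_\eta)+o_P(1).$$

Each $w_\zeta$ involves at most two strata, so B holds.

Suppose that tests $\phi_n$ of level $\alpha$ attain the envelope at every $\eta$. The scores of the alternatives equal their effective scores, so by Lemma 2(iii) the tests converge to $\psi_{\nu_\eta}$ at every $\eta$. Moreover,

$$L_{\nu_\eta}\ge J(\{1/j\})(1+c)^{-1/2}\exp\Big\{\frac c{2(1+c)}W(w_{1/j}R_\eta)^2\Big\}.$$

Suppose that $\eta(j,\cdot)=0$ for some $j\ge2$, and let $Q_n$ have $P_\eta$-density $1+t\,1\{K=j\}YZ/\sqrt n$. Under this alternative, the mean of $W(w_{1/j}R_\eta)$ is a positive multiple of $t$. The limiting power against $Q_n$ therefore tends to one as $t\to\infty$.

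Fix $\alpha'\in(\alpha,1)$ and put $\varepsilon=(\alpha'-\alpha)/2$. Start with $\eta^{(1)}=0$ and $n_1=1$. Suppose that $\eta^{(j-1)}\in H$ vanishes on the strata with index at least $j$, and form $Q_n$ at this point. Choose $t$, and then $n_j>n_{j-1}$, so large that

$$Q_{n_j}^{n_j}\phi_{n_j}>\alpha',\qquad\tau_j:=(t/\sqrt{n_j})^{1/2}\le\varepsilon/n_{j-1}.$$

Divide $[0,1]$ into equal cells. On stratum $j$, let $\eta$ take the values $\pm\tau_j$ on the cells, with independent fair signs. Averaging $(1+\eta y)(1+\eta y')/4$ over a sign gives $(1+\tau_j^2yy')/4$, which is the conditional law of $(Y,Z)$ under $Q_{n_j}$. So the mixture of the $n_j$-fold null laws agrees with $Q_{n_j}^{n_j}$ on the event that the $C_i$ fall in distinct cells.

With enough cells, some choice of signs therefore gives a rejection probability above $\alpha'$. This remains true when the step function is replaced by a Lipschitz function that is bounded by $\tau_j$ and close enough to it in $L_1$. Call the resulting parameter $\eta^{(j)}$.

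The pointwise limit $\eta$ of the $\eta^{(j)}$ belongs to $H$, since $\sup|\eta|\le\varepsilon<1/2$. The total variation distance between $P_\eta$ and $P_{\eta^{(j)}}$ is at most $\sup_{i>j}\tau_i\le\varepsilon/n_j$. Hence

$$P_\eta^{n_j}\phi_{n_j}\ge\alpha'-\varepsilon>\alpha\quad\text{for every }j\ge2.$$

This contradicts the level of the tests at $\eta$. $\square$
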